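\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\st}{\tilde t}
\newcommand{\snu}{\tilde\nu}
\newcommand{\smu}{\tilde\mu}

\begin{document}

\title{Natural Supersymmetry, Muon $g-2$, and Vacuum Stability\\ in the Last Crevice for the Top Squark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padley, Sinha and Wang identified a corner of the MSSM in which a Bino/smuon loop gives a large muon magnetic moment and a compressed stop decays through sleptons. They projected a $5\sigma$ reach of $350$ GeV for it at the high-luminosity LHC. We show that, if the electroweak vacuum is the global minimum of the potential, their scenario is excluded at all LHC-accessible stop masses, however the stops decay. We derive a closed-form bound on smuon mixing that is independent of the heavy Higgs mass, and bound its one-loop top/stop correction for arbitrary stop mixing. Their benchmark then requires $M\equiv(m_{\st_1}^2+m_{\st_2}^2)^{1/2}>5.7$ TeV, whereas it has $M=0.81$ TeV. With both stops below $1$ TeV, a Bino/smuon contribution of $25.1\times10^{-10}$ requires a smuon below $230$ ($390$) GeV at $\tan\beta=10$ ($50$). The known ceiling from the vacuum lifetime, a weaker assumption, is $1.2$ TeV. Stop loops leave a remnant with light Higgsinos, which a $2.2$ TeV gluino closes at leading logarithmic accuracy over a range of $A_t$. We do not exclude a long-lived metastable vacuum.
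\end{abstract}

\maketitle

\section{Introduction}

The muon anomalous magnetic moment $a_\mu$ is now known to $124$ parts per billion \cite{fnal}. Its difference from the Standard Model prediction stood at $(25.1\pm5.9)\times10^{-10}$ in 2021. With lattice input for the hadronic vacuum polarization, it has become \cite{wp25}
\be
\Delta a_\mu=(3.8\pm6.3)\times10^{-10}\,.
\ee
The data-driven evaluations still disagree among themselves, and a supersymmetric contribution of order $10^{-9}$ remains allowed.

Such a contribution needs light sleptons, while naturalness favors light top squarks (stops). Padley, Sinha and Wang \cite{psw} studied the two requirements together in the Minimal Supersymmetric Standard Model (MSSM). They found that stop searches test much of the relevant parameter space. The main exceptions were Bino/smuon solutions with a Higgsino mass parameter $\mu$ of several TeV, and compressed stops. For the latter they proposed a search in the decays
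\be\label{decay}
\st_1\to b\,\ell\,\snu\,,\qquad \st_1\to b\,\nu\,\tilde\ell\,,
\ee
which proceed through an off-shell chargino. They obtained a $5\sigma$ reach of $350$ GeV with $3000$ fb$^{-1}$.

Limits on compressed stops have since reached $700$--$750$ GeV \cite{cms4,cmsrjr}, but they assume other decay modes. Chains containing sleptons have been examined in \cite{chala,cheng,konar}, and natural spectra were confronted with the Fermilab measurement in \cite{baer}. Every one of these collider bounds depends on branching ratios and mass splittings.

In this paper we test the same regions in a way that depends on neither. We require the electroweak vacuum to be the global minimum of the scalar potential, and call such a vacuum \emph{stable}. Vacuum studies of the Bino/smuon solution \cite{endo,cms22,cms23}, like the stau analysis of \cite{hisano}, follow the Higgs field and one pair of charged sleptons, for which the $D$-terms stop the descent. A sneutrino of another generation can cancel these $D$-terms.

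The cancellation is due to Komatsu \cite{komatsu}. It underlies the ``UFB-3'' condition of Casas, Lleyda and Mu\~noz \cite{clm,casas}, whose classification also covers directions with both Higgs doublets switched on. The condition has been applied to high-scale models in \cite{datta,emw}. The directions we use are therefore not new. To our knowledge, the following results are:
\begin{itemize}
\item a closed-form condition involving only $\tan\beta$, the slepton masses and the smuon mixing;
\item a bound on its one-loop correction in terms of the two stop masses alone;
\item the resulting limits on the Bino/smuon solution and on the decays of Eq.~\ref{decay}.
\end{itemize}
We do not compute a new collider reach. We show that the large-$\mu$ spectra targeted by the search of \cite{psw} have no stable vacuum.

The paper is organized as follows. Section \ref{sec:g2} bounds the Bino/smuon loop, and Section \ref{sec:vac} derives the vacuum constraints. Section \ref{sec:nat} contains our first set of results, on the parameter space for $\Delta a_\mu$, which we discuss in Section \ref{sec:pros}. Section \ref{sec:decay} contains the second set, on the stop decay, followed by the limitations of the analysis. We then conclude.

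\section{Muon $g-2$ in Supersymmetry}\label{sec:g2}

We write $s=\sin\beta$, $c=\cos\beta$, $C=s^2-c^2>0$ and $v=174$ GeV. The muon Yukawa coupling is $y=m_\mu/(vc)$. The off-diagonal entry of the smuon mass matrix has modulus $m_\mu X_\mu$, where
\be
X_\mu=|\mu\tan\beta-A_\mu^*|\,,\qquad \hat\mu\equiv cX_\mu\,.
\ee
For $A_\mu=0$ one has $\hat\mu=s|\mu|$.

Among the standard one-loop contributions \cite{moroi}, only the Bino/smuon diagram with a chirality flip on the smuon line grows with $\mu$. We call it $a_B$. Let $m_1\le m_2$ be the smuon masses and $M_1$ the Bino mass. To all orders in smuon mixing,
\bea
|a_B|&\le&\frac{g'^2m_\mu^2}{16\pi^2}\,X_\mu\,I\,,\label{aB}\\
I&=&2|M_1|\int_0^1\frac{x^2(1-x)\,dx}{D_1D_2}\,,\nonumber
\eea
where $D_i=xm_i^2+(1-x)|M_1|^2$. Equality holds for aligned phases.

The Bino mass can be eliminated. The Cauchy--Schwarz inequality, followed by the weighted arithmetic-geometric mean inequality with weights $3/4$ and $1/4$, gives
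\bea
D_1D_2&\ge&\left[xm_1m_2+(1-x)|M_1|^2\right]^2\nonumber\\
&\ge&\frac{16}{3\sqrt3}\,x^{3/2}(1-x)^{1/2}(m_1m_2)^{3/2}|M_1|\,.\nonumber
\eea
Since $\int_0^1\sqrt{x(1-x)}\,dx=\pi/8$, we have $I\le(3\sqrt3\pi/64)(m_1m_2)^{-3/2}$. With $g'^2=0.128$,
\be\label{aBbound}
|a_B|\le 2.31\times10^{-6}\ {\rm GeV}^2\;\frac{X_\mu}{(m_1m_2)^{3/2}}
\ee
for every $M_1$. Heavy smuons can therefore contribute appreciably only if $X_\mu$ is large, and $X_\mu$ is the quantity that the vacuum constrains.

\section{Vacuum Constraints}\label{sec:vac}

Each constraint below comes from exhibiting a field configuration and comparing its energy with that of the electroweak vacuum. Each is thus a necessary condition for stability. We keep the Higgs fields aligned with their vacuum values,
\be
H_u^0=s\,h\,,\qquad H_d^0=c\,h\,,\qquad h\ge v\,.
\ee
The Higgs mass terms then combine into $m_H^2h^2$. At tree level, stationarity at $h=v$ fixes $m_H^2=-C^2m_Z^2/2$, whatever the heavy Higgs mass $m_A$.

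\subsubsection*{(I) Smuon mixing at tree level}

Let $|\snu_e|=n$ and $|\smu_L|=|\smu_R|=l$, with all other sfermions zero. Choose the phase of $\smu_L\smu_R^*$ to make the cubic term negative. The potential is
\bea
V_0&=&m_H^2h^2+m_{L_1}^2n^2+(m_{L_2}^2+m_{E_2}^2)\,l^2\nonumber\\
&&+\,2y^2c^2h^2l^2+y^2l^4-2y\hat\mu\,h\,l^2\nonumber\\
&&+\,\tfrac18(g^2+g'^2)\left(Ch^2+l^2-n^2\right)^2 .\label{V0}
\eea
The sneutrino generates no $F$-term, because $H_d^-$ and the selectrons vanish. We hold the $D$-term at its vacuum value by setting
\be
n^2=C(h^2-v^2)+l^2\,.
\ee
The electron sneutrino mass is $m_{\snu}^2=m_{L_1}^2-Cm_Z^2/2$. We also define
\be
\Sigma=m_{\snu}^2+m_1^2+m_2^2=m_{L_1}^2+m_{L_2}^2+m_{E_2}^2+2m_\mu^2\,.
\ee
The energy relative to the electroweak vacuum becomes
\be\label{DV}
\Delta V_0=Cm_{\snu}^2(h^2-v^2)-2yB\,l^2+y^2l^4\,,
\ee
with
\be
B=\hat\mu h-\frac{\Sigma}{2y}-yc^2(h^2-v^2)\,.\nonumber
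\ee
If $B>0$, the choice $l^2=B/y$ gives $\Delta V_0=Cm_{\snu}^2(h^2-v^2)-B^2$. Stability therefore requires $B\le\sqrt C\,m_{\snu}h$. This implies
\be\label{treeh}
\hat\mu\le\sqrt C\,m_{\snu}+\frac{\Sigma}{2yh}+yc^2h
\ee
for all $h\ge v$. The right side is smallest at $h=v\sqrt{\Sigma/2}/m_\mu$, which is larger than $v$. Dividing by $c$, we obtain
\be\label{tree}
\boxed{\;X_\mu\le\sqrt{\tan^2\beta-1}\;m_{\snu}+\sqrt{2\Sigma}\;}
\ee
Both $y$ and $m_A$ have dropped out, and all phases are arbitrary.

For comparison, the UFB-3 direction has $H_d=0$. At tree level it gives $|\mu|^2\le m_{\snu}^2+m_A^2c^2$ \cite{komatsu,clm}, which says nothing once $m_A>|\mu|/c$. Equation \ref{tree} shows that this escape is not available.

The derivation holds for any two distinct generations. If only the second is light, one can use $\snu_\mu$ together with the staus. The bound on $|\mu|$ then feels $A_\tau$ and the heavy stau masses only through a term suppressed by $\cot\beta$. Below we follow \cite{psw} and take the first two generations to be degenerate.

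\subsubsection*{(II) Stop mixing at tree level}

We will need the familiar limit on stop mixing \cite{frere} in a form that is also free of $m_A$. Define
\be
M^2=m_{\st_1}^2+m_{\st_2}^2\,,\quad X_t=|A_t-\mu^*\cot\beta|\,,\quad\lambda=\frac{m_t}{v}\,.\nonumber
\ee
We assume $M^2\ge3m_t^2$ throughout.

Take $|\st_L|=|\st_R|=q$ with the same color, and $q^2=C(h^2-v^2)$. All $D$-terms again keep their vacuum values, and
\be
\frac{\Delta V_0}{q^2}=M^2+\Big(2+\frac{C}{s^2}\Big)\lambda^2(h^2-v^2)-2\lambda X_th\,.\nonumber
\ee
If $X_t>3m_t$, we may set $\lambda h=X_t/3$. Since $C\le s^2$, the right side is then at most $M^2-3m_t^2-X_t^2/3$. If instead $X_t\le3m_t$, then $X_t^2\le3M^2$ by our assumption on $M$. In either case, stability requires
\be\label{Xt}
X_t^2\le3M^2\,.
\ee

\subsubsection*{(III) Smuon mixing with the top/stop loop}

The configurations in (I) have $h\gg v$, so the top/stop loop cannot be ignored. It is the route by which the stop masses enter. Dropping gauge couplings inside the loop, the one-loop potential \cite{cw} is
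\be
V_1=\frac{3}{32\pi^2}\left[f(w+d)+f(w-d)-2f(z)\right],
\ee
where $f(x)=x^2[\ln(x/Q^2)-3/2]$ and
\bea
&&z=\lambda^2h^2\,,\qquad w=z+S/2\,,\qquad S=m_Q^2+m_U^2\,,\nonumber\\
&&d^2=(m_Q^2-m_U^2)^2/4+zX_t^2\,.\nonumber
\eea
A subscript $0$ will denote the value at $h=v$. Thus $M^2=2w_0$, $d_0\le w_0$ and $0\le S\le M^2$.

Stationarity at $h=v$ now shifts $m_H^2$ by $-\lambda^2V_1'(z_0)$. The only change in Eq.~\ref{DV} is therefore the addition of
\be
R=V_1(z)-V_1(z_0)-(z-z_0)V_1'(z_0)\,.
\ee
The $Q$ dependence of $V_1$ is linear in $z$, so $R$ does not depend on $Q$. We set $Q=1$.

We claim that, whenever $w\ge M^2$ and $d\le w$,
\be\label{R}
R\le\frac{3}{16\pi^2}\,(S+X_t^2)\;w\left(1+\ln\frac{w}{M^2}\right).
\ee
To prove this, write $V_1=(3/16\pi^2)(P+K)$, where $P=f(w)-f(z)$ and $K$ is the remainder. We use $f''(x)=2\ln x$ and treat the two pieces in turn.

(a) The derivative $P'=2\int_z^w\ln x\,dx$ equals $S$ times the mean of $\ln x$ over $[z,w]$. That mean lies between $\ln w-1$ and $\ln w$. Hence
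\be
P'(z)-P'(z_0)\le S\,[1+\ln(w/w_0)]\,.\nonumber
\ee
Integrating from $z_0$ to $z$, we find that $P$ contributes at most $S\,w\ln(w/w_0)$ to $16\pi^2R/3$.

(b) Taylor's formula gives
\be
K=d^2\int_{-1}^1(1-|t|)\ln(w+td)\,dt\,.\nonumber
\ee
At fixed $w$, the integral decreases as $d$ runs from $0$ to $w$. Therefore
\be
d^2(\ln w-\kappa)\le K\le d^2\ln w\,,\qquad\kappa=\tfrac32-2\ln2\,.\nonumber
\ee
The slope at the vacuum is
\bea
K'(z_0)&=&d_0^2\int_{-1}^1\frac{(1-|t|)\,dt}{w_0+td_0}+\frac{X_t^2}{2}\int_{-1}^1\ln(w_0+td_0)\,dt\nonumber\\
&\ge&\frac{d_0^2}{w_0}+X_t^2\,(\ln w_0+\ln2-1)\,.\nonumber
\eea
The first term was bounded by Jensen's inequality, and the second by its value at $d_0=w_0$. Now use $z-z_0=w-w_0$ and $d^2=d_0^2+(z-z_0)X_t^2$. With $r=w/w_0$, the contribution of $K$ is at most
\be
(w-w_0)X_t^2\,(\ln r+1-\ln2)+d_0^2\,(\ln r+\kappa+1-r)\,.\nonumber
\ee
The second bracket is negative for $r\ge2$. Adding (a) and (b), and noting that $\ln r+1-\ln2=1+\ln(w/M^2)$, proves Eq.~\ref{R}.

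We now remove the dependence on stop mixing. Let $\xi=\lambda^2h^2/M^2$ and take $\xi\ge5/2$, so that $w\ge5M^2/2$. Equation \ref{Xt} then gives
\be
w^2-d^2\ge(w-w_0)(w+w_0-X_t^2)\ge0\,,\nonumber
\ee
so Eq.~\ref{R} applies. We also have $S+X_t^2\le4M^2$ and $w\le(\xi+\frac12)M^2$. Using the tree-level Eq.~\ref{Xt} inside a loop term is consistent at this order.

Repeating the step that led to Eq.~\ref{treeh}, we arrive at our main inequality. \emph{If the electroweak vacuum is the global minimum of $V_0+V_1$, then for every $h$ with $\xi\ge5/2$,}
\be\label{main}
\boxed{\;\hat\mu\le\sqrt{m_{\snu}^2+\frac{3\lambda^2}{4\pi^2}M^2G(\xi)}+\frac{\Sigma}{2yh}+yc^2h\;}
\ee
where
\be
G(\xi)=\Big(1+\frac1{2\xi}\Big)\Big[1+\ln\Big(\xi+\frac12\Big)\Big].\nonumber
\ee
The ratio $G(\xi)/\xi$ is decreasing, so at fixed $h$ the right side increases with $M$. A violation at one value of $M$ thus implies a violation at all smaller values.

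\section{$\Delta a_\mu$ and a Natural Spectrum}\label{sec:nat}

The numbers in this section follow from Eqs.~\ref{aBbound} and \ref{main} by substitution. We use $\lambda=0.9$, corresponding to a running top mass of $157$ GeV, so that $3\lambda^2/4\pi^2=0.0616$.

We begin with the benchmark in Table I of \cite{psw}. It has $\tan\beta=36$, $\mu=3.3$ TeV, and stops at $348$ and $730$ GeV, which give $M=809$ GeV. The sneutrinos are at $290$ GeV, and the charged sleptons at $302$ and $594$ GeV. We take $A_\mu=0$. With $h=200$ TeV, Eq.~\ref{main} reads
\be\label{bench}
\hat\mu\le(748+60+3)\ {\rm GeV}<0.82\ {\rm TeV}\,.
\ee
The benchmark exceeds this by a factor of four. Its vacuum is not stable for any stop mixing or any $m_A$.

We next ask how heavy the stops must be to restore stability. Table \ref{tab1} answers this for the benchmark and for the three planes of \cite{psw} in which $\mu$ is fixed at a large value. For the benchmark, a lighter stop below $1$ TeV requires a heavier one above $5.6$ TeV. Neither the neutralino mass nor the mass splitting enters, so the statement applies equally to compressed and uncompressed stops.

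\begin{table}[!htp]
\caption{Stop masses needed for a stable vacuum in the large-$\mu$ regions of \cite{psw}, with $A_\mu=0$. The last three rows hold for left sleptons up to $0.5$ TeV and right sleptons up to $0.75$, $0.5$ and $1$ TeV, respectively. ``RHS'' is the right side of Eq.~\ref{main} at the listed $h$ and $M$; it is below $\hat\mu$ in each case. Masses are in TeV.}
\label{tab1}
\begin{center}
\begin{tabular}{l c c c c c}\hline\hline
Region in \cite{psw}&$\tan\beta$&$\hat\mu$&$h$&RHS&Required $M$\\ \hline
Benchmark&36&3.299&20&3.272&$>5.7$\\
Fig.~4, right&40&1.999&100&1.942&$>2.3$\\
Fig.~5, left&10&4.975&100&4.949&$>7.0$\\
Fig.~5, right&40&3.299&70&3.288&$>4.5$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We can also treat the whole Bino/smuon solution at once. With degenerate generations, $m_{\snu}\le m_2$ and $\Sigma\le3m_2^2$. Choosing $h=500\,m_2$ in Eq.~\ref{main} gives $\hat\mu\le U(m_2)$, where
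\be
U(m)=\sqrt{m^2+\frac{3\lambda^2}{4\pi^2}M^2G(\xi_m)}+\Big(\frac{0.003}{y}+500yc^2\Big)m\nonumber
\ee
and $\xi_m=(500\lambda m/M)^2$. The condition $\xi_m\ge5/2$ holds for all masses considered here. Because $G(\xi)/\xi$ decreases, so does $U(m)/m$. Equation \ref{aBbound} therefore yields
\be\label{ceiling}
|a_B|\le2.31\times10^{-6}\ {\rm GeV}^2\;\frac{U(m_1)}{c\,m_1^3}\,.
\ee
This holds for all $\mu$, $A_\mu$, $M_1$, $m_2$, $m_A$ and phases. The right side decreases with $m_1$, which gives the ceilings in Table \ref{tab2}. We quote two reference values of $a_B$. The first is the 2021 discrepancy. The second lies about $1\sigma$ above the present central value.

\begin{table}[!htp]
\caption{Upper limits (in GeV) on the lighter smuon mass from Eq.~\ref{ceiling}. The first row includes all spectra with both stops below $1$ TeV. The last row is the result of \cite{cms22}, which assumes only a long-lived vacuum and places no limit on $M$.}
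\label{tab2}
\begin{center}
\begin{tabular}{l c c c c}\hline\hline
$|a_B|\times10^{10}$&\multicolumn{2}{c}{$25.1$}&\multicolumn{2}{c}{$10$}\\
$\tan\beta$&10&50&10&50\\ \hline
$M\le\sqrt2$ TeV&230&390&320&540\\
$M\le3$ TeV&280&490&390&670\\
$M\le10$ TeV&400&690&550&950\\ \hline
Lifetime only&1200&1180&--&--\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Prospects: Current and Future}\label{sec:pros}

For a stable vacuum, the previous section leads to the following picture.

\begin{itemize}
\item The large-$\mu$ regions in Table \ref{tab1} cannot coexist with a natural stop sector. They include the region for which \cite{psw} found no LHC constraint other than stop searches.

\item The smuon ceiling is three to five times lower than the lifetime bound when both stops are below $1$ TeV. It is still lower when $M=10$ TeV. Light staus also lead to ceilings of a few hundred GeV \cite{endo,cms23}, but our bound does not need them.

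\item The muon magnetic moment becomes a probe of the stop sector. A Bino/smuon contribution of $25.1\times10^{-10}$ with smuons above $500$ GeV requires $M>3$ TeV at both values of $\tan\beta$ in Table \ref{tab2}.

\item Spectra with $m_{\snu}\ge\hat\mu$ satisfy Eq.~\ref{main} automatically. The Higgsino-LSP regions of \cite{psw} are of this type and remain targets for direct searches.
\end{itemize}

\section{Stop to Slepton Decay}\label{sec:decay}

We now set the value of $a_\mu$ aside and ask whether the decays of Eq.~\ref{decay} can occur through an off-shell chargino at all. The three-body channel must be open and $\st_1\to b\tilde\chi_1^\pm$ must be closed. Since the charged left slepton is heavier than its sneutrino, this requires
\be\label{order}
m_{\snu}<m_{\st_1}-m_b<m_{\tilde\chi_1^\pm}\,.
\ee

\subsection{Results and Analysis}

The lighter chargino mass cannot exceed the norm of the Higgsino row of the chargino mass matrix, so
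\be
m_{\tilde\chi_1^\pm}^2\le|\mu|^2+2m_W^2c^2\,.
\ee
Equation \ref{order} thus asks for a sneutrino lighter than the Higgsino, which is the ordering that Section \ref{sec:vac} restricts. Combining $|\mu|\le(X_\mu+|A_\mu|)\cot\beta$ with Eq.~\ref{tree}, we find at tree level
\be\label{window}
m_{\st_1}-m_b-m_{\snu}<\frac{\sqrt{2\Sigma}+|A_\mu|}{\tan\beta}+\frac{m_W^2c^2}{m_{\snu}}\,.
\ee
This holds for any stop mass. For the benchmark sleptons and $A_\mu=0$, the available energy is below $29$ GeV, which is less than the $30$ GeV $b$-jet threshold used in \cite{psw}.

The top/stop loop widens this window. For the benchmark stops, Eq.~\ref{bench} still permits Higgsinos between $m_{\st_1}$ and $0.82$ TeV. The one-loop bound therefore removes the large-$\mu$ realization of the decay but leaves a remnant with light Higgsinos.

The gluino acts on this remnant at the next order. We include it at leading logarithmic accuracy, keeping $Y=y_t^2$ and $g_3$ and working at large $\tan\beta$. Let $t=\ln Q$, $k=1/16\pi^2$ and $\sigma=m_{H_u}^2+S$. The renormalization group equations are \cite{martin}
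\bea
\dot m_{H_u}^2&=&6kY(\sigma+|A_t|^2)\,,\nonumber\\
\dot\sigma&=&12kY(\sigma+|A_t|^2)-\tfrac{64}{3}kg_3^2M_3^2\,,\nonumber\\
\dot A_t&=&12kYA_t+\tfrac{32}{3}kg_3^2M_3\,,\nonumber\\
\dot Y&=&12kY^2-\tfrac{32}{3}kg_3^2Y\,.
\eea
The coupling $g_3^2$ and the gluino mass both scale by a factor $u$ that obeys $\dot u=-6kg_3^2u$.

These equations have a closed solution \cite{il}. We start at the gluino mass, and from here on $M_3$, $A_t$, $\sigma$, $Y$ and $g_3$ denote their values at that scale. Define
\bea
&&\hat A=A_t+\tfrac{16}{9}M_3(1-u)\,,\nonumber\\
&&\hat\sigma=\sigma-\tfrac{16}{9}M_3^2(1-u^2)\,,\nonumber\\
&&\frac{\rho}{1+\rho}=\frac{18Y}{7g_3^2}\left(1-u^{7/9}\right).\nonumber
\eea
Let $\langle\cdot\rangle$ be the average over $[u,1]$ with weight $u^{-2/9}$. The running trilinear term is then $\hat A+\rho\langle\hat A\rangle$, and $m_{H_u}^2$ changes by
\be
\delta=\tfrac12\Big[\rho\,\langle\hat\sigma+|\hat A|^2\rangle+\rho^2|\langle\hat A\rangle|^2\Big].
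\ee
Both statements can be checked by differentiation.

We take $g_3^2=1.04$ and $Y/g_3^2=0.7$, and run to $u=0.8$, which is $Q\simeq560M_3$. This gives $\rho=0.402$, $\langle u\rangle=0.8992$ and $\langle u^2\rangle=0.8118$, so that
\be\label{delta}
\delta\simeq0.201\left[\sigma+1.40\,|A_t+0.179M_3|^2-0.324M_3^2\right].
\ee
For light stops and a heavy gluino, $\delta$ can be negative. The running then deepens the instability.

The starting value is
\be
m_{H_u}^2=-|\mu|^2-Cm_Z^2/2+m_A^2c^2+\delta_0\,,\nonumber
\ee
where $\delta_0\simeq-\lambda^2V_1'(z_0)$ at $Q=M_3$. The lower bounds on $P'$ and $K'$ in Section \ref{sec:vac} give
\be
\delta_0\le\frac{3\lambda^2}{16\pi^2}(S+X_t^2)\Big(1+\ln\frac{2M_3^2}{M^2}\Big).\nonumber
\ee
Along the UFB-3 direction, with $h\simeq Q/y_t$, stability requires \cite{clm}
\be
m_{H_u}^2+\delta+m_{L_1}^2+\frac{|\mu|\Sigma}{yh}\ge0\,.\nonumber
\ee
We insert $M_3=2.2$ TeV, which is representative of current gluino limits \cite{baer}, together with the benchmark values of $M$, $\Sigma$ and $\tan\beta$. For real $A_t\simeq\pm X_t$, and in TeV units, the condition becomes
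\bea
m_{\snu}^2&\gtrsim&1.2\,(|\mu|^2-m_A^2c^2)-0.016|\mu|+0.152\nonumber\\
&&-\,0.068A_t^2-0.282\,(A_t+0.394)^2\,.\label{rg}
\eea
For $-0.8\le A_t\le0.2$ TeV and $m_A\le M_3$, this implies
\be
m_{\snu}^2\gtrsim|\mu|^2+(0.2\ {\rm TeV})^2\,.
\ee
The sneutrino is then heavier than the chargino for every $\mu$. Equation \ref{order} cannot be satisfied, and the remnant is closed.

Equation \ref{rg} also checks the fixed-order calculation. In the least favorable case allowed by Eq.~\ref{Xt}, $A_t=+1.4$ TeV, it gives $|\mu|\lesssim0.9$ TeV. This is close to the $0.82$ TeV of Eq.~\ref{bench}.

\subsection{Comments on Systematics}

Equations \ref{tree} and \ref{window} are exact at tree level, and Eq.~\ref{main} is derived for the one-loop top/stop potential. Equation \ref{rg} is a leading logarithmic result. The limitations are as follows.

\begin{itemize}
\item \emph{Metastability.} A deeper configuration does not imply rapid decay. Along the smuon direction the tunneling action scales as $1/y^2$, so we expect the electroweak vacuum to be long-lived there; see \cite{emw} for the stau case. If metastability is accepted, the scenario of \cite{psw} survives. Observing it would then show either that our vacuum is metastable or that the MSSM potential is incomplete.

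\item \emph{Extensions.} Light stops call for an additional source of Higgs mass, as noted in \cite{psw}. An extra quartic term built from the Standard Model $D$-terms is constant on our configurations and does not weaken Eq.~\ref{tree}. A generic extension can lift the direction, and our bounds do not apply to it. Within the MSSM, the Higgs mass can be supplied by a heavy $\st_2$, which Eq.~\ref{main} allows for.

\item \emph{Other loops.} Electroweak gauginos contribute $-k(12g^2|M_2|^2+4g'^2|M_1|^2)$ to the running of $m_{H_u}^2+m_{L_1}^2$, which strengthens the bound. The hypercharge trace cancels in this sum. Heavy squarks of mass $\tilde m$ add two-loop terms of order $10^{-3}\tilde m^2$, and we assume these to be small. To rescue the benchmark, the loop term in Eq.~\ref{bench} would have to be about twenty times larger.

\item \emph{Corrections to $a_\mu$.} We have omitted two-loop and $\tan\beta$-enhanced corrections to $a_B$. They enter Table \ref{tab2} roughly through a cube root. The table concerns $a_B$ alone; light charginos can add to $a_\mu$.

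\item \emph{The remnant.} Subleading logarithms in Eq.~\ref{rg} are of order $(0.2$--$0.3\ {\rm TeV})^2$, so the ends of the quoted $A_t$ interval are uncertain. That equation also assumes that the other scalars are not much heavier than the gluino, and that the MSSM holds up to $10^6$ GeV. Outside the interval we have not shown that the remnant is closed.
\end{itemize}

\section{Conclusions}

A large Bino/smuon contribution to the muon magnetic moment needs heavy Higgsinos and light sleptons. Slepton-mediated decays of a compressed stop need the same ordering of masses. We have shown that a stable MSSM vacuum tolerates this ordering only to the extent that stop loops support it, and we have bounded that support in closed form for arbitrary stop mixing and heavy Higgs mass.

Under this assumption, the compressed-stop benchmark of \cite{psw}, whose projected LHC reach was $350$ GeV, is excluded for $(m_{\st_1}^2+m_{\st_2}^2)^{1/2}\le5.7$ TeV, independently of the stop decays. With both stops below $1$ TeV, the ceiling on the smuon mass in the Bino/smuon solution falls from $1.2$ TeV to $230$--$390$ GeV. What remains of this crevice has light Higgsinos, a metastable vacuum, or new interactions in the Higgs potential.

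\end{document}
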